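# Frozen domain walls make bond chaos stronger than temperature chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Gaussian Edwards–Anderson spin glass with thermal boundary conditions indicate that bond chaos obeys the relation $\zeta=d_s/2-\theta$ and is much stronger than temperature chaos. We give rigorous versions of both findings. At every size and temperature, and up to universal factors, the rate of bond-induced crossings is the norm of the thermally averaged domain wall divided by the stiffness. The wall entropy, which drives temperature chaos, is bounded by the thermal fluctuation of the same wall. Hence the temperature-chaos exponent is at most $d_s/2-\theta$, and it is at most the bond-chaos exponent if the wall is frozen. We prove freezing for space-filling walls at all sufficiently low temperatures, and with no hypothesis on the wall for $L^{-d}\le T\le c/L$. In these regimes the advantage of bond chaos grows at least as $T^{-3/2}/\log(1/T)$.

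## I. Introduction

The equilibrium state of a spin glass is reorganized by very small changes of the couplings or of the temperature. Droplet theory [1,2] explains both effects by one balance. A domain wall of linear size $L$ costs a free energy $L^\theta$, and a perturbation of strength $\delta$ shifts this cost by $\delta L^{d_s/2}$, where $L^{d_s}$ is the area of the wall. The chaos exponent is then $\zeta=d_s/2-\theta$. The square root comes from treating different parts of the wall as independent. For temperature chaos this is a strong assumption, because the same couplings determine both the wall and its entropy.

The evidence for this picture is numerical [3–8]. Wang, Machta and Katzgraber [7] counted crossings between the weights of different boundary conditions in three dimensions, for $L\le10$. They found $\theta=0.22(3)$, $d_s/2=1.22(3)$ and $\zeta=1.01(4)$, and bond chaos stronger than temperature chaos by a factor $\kappa\approx16$ at $T=0.5$. Rigorous work has established disorder chaos of the site overlap [9,10] and studied its spectral structure [11]. To our knowledge, no published theorem relates crossing rates to the stiffness and size of the wall, or bounds temperature chaos by bond chaos.

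Here we prove such results. Two replicas with different boundary conditions define a wall vector $\xi$, whose squared norm is the wall area. We split it into a frozen part $\mu$, its thermal average, and a fluctuating part $\xi-\mu$. Bond chaos is determined exactly by $\mu$ (Theorem 1), while the entropy that drives temperature chaos is bounded by $\xi-\mu$ (Theorems 2 and 3). No independence along the wall is assumed. We do not prove a lower bound on temperature chaos, so equality of the two exponents is not established here.

The proofs condition the disorder on replicas, which makes its law log-concave. This device, combined with gauge symmetry and the Brascamp–Lieb inequality, was recently used to prove concentration and concavity properties of spin glasses [12–14]. We apply it to a single domain wall, which we isolate by a cluster exchange of Houdayer's type [15].

Section II sets up the model, the observables and the tools. The results are stated and proved in Sec. III, and Sec. IV concludes.

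## II. Models and methods

### A. Model

Consider the $d$-dimensional torus of side $L\ge3$, with $N=dL^d$ bonds and independent standard Gaussian couplings $J_e$. A spin configuration and one of the $2^d$ periodic or antiperiodic boundary conditions define bond variables $s_e=\pm S_xS_y$, with the minus sign on antiperiodic seams. The energy is $-J\cdot s$.

The vectors $s$ form a group $\mathcal G$ under bondwise multiplication. The periodic ones form a subgroup $\mathcal G_0$, and the boundary conditions are its cosets. Only this structure is used, except in Proposition 1. Thus $\mathcal G$ may be any subgroup of $\{\pm1\}^N$, and $\mathcal G_0$ any subgroup of index $M\ge2$. Constants $c,C,A$ are positive and depend only on $M$.

Let $n_0$ be the least number of negative entries of an element of $\mathcal G\setminus\mathcal G_0$. On the torus $n_0=L^{d-1}$, because such an element has product $-1$ along every straight loop in some direction.

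At inverse temperature $\beta=1/T$, set
$$
Z_i=\sum_{s\in i}e^{\beta J\cdot s},\qquad Z=\sum_iZ_i,\qquad p_i=\frac{Z_i}{Z},\qquad h_{ij}=\log\frac{Z_i}{Z_j}.
$$
Thermal boundary conditions [5] give $s$ the probability $e^{\beta J\cdot s}/Z$. Let $Q$ be the thermal covariance matrix of $s$. Let $m_i$ and $Q_i$ be its mean and covariance within boundary condition $i$. The energy and entropy differences between $i$ and $j$ are
$$
\Delta E=-J\cdot(m_i-m_j),\qquad \Delta S=h_{ij}+\beta\Delta E .
$$

### B. Crossing rates

The bond path is $J\cos\varphi+J'\sin\varphi$, with $J'$ an independent copy of $J$. This is the path of Ref. [7], whose perturbation strength is $\tan\varphi$. The temperature path is parametrized by $\log\beta$. Along either path define
$$
R=\mathbb E\sum_{i<j}p_ip_j\,|\dot h_{ij}| . \tag{1}
$$
We call the two rates $R_B$ and $R_T$. The ratio $\kappa=R_B/R_T$ has the normalization of Ref. [7].

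The rate (1) is the mean density of dominant crossings when the crossing threshold is randomized on the thermal scale. To see this, multiply each $Z_i$ by a fixed factor $e^{G_i}$, where the $G_i$ are independent Gumbel variables with $\mathbb P(G_i\le y)=\exp(-e^{-y})$. The density for $i$ and $j$ to tie for first place is
$$
\int Z_iZ_je^{-2y}\exp(-Ze^{-y})\,dy=p_ip_j,
$$
and the area formula gives (1).

The rate also measures the total motion of the weights. The identities $\dot p_i=\sum_jp_ip_j\dot h_{ij}$ and $p_ip_j\dot h_{ij}=p_j\dot p_i-p_i\dot p_j$ give
$$
\tfrac12\,\mathbb E\sum_i|\dot p_i|\le R\le\mathbb E\sum_i|\dot p_i| . \tag{2}
$$

### C. Domain walls and observables

Let $\varepsilon=1-\max_ip_i$. The sample stiffness of Ref. [5] is $\lambda=\log[(1-\varepsilon)/\varepsilon]$. We use the mean stiffness
$$
\Lambda=-\mathbb E\sum_i\log(1-p_i).
$$
The dominant term of the sum is $\log(1+e^\lambda)$, and the others add at most $2\log2$.

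Draw two independent replicas $s,s'$ with the same couplings, and let $i,j$ be their boundary conditions. Put
$$
\Pi=\mathbb P(i\ne j)=\mathbb E\sum_{i\ne j}p_ip_j .
$$
We write $\mathbb E_\times$ for the average over $(J,s,s')$ conditioned on $i\neq j$. This is the average "at crossings".

For $i\ne j$, let $\gamma=ss'$ and let $\Gamma$ be the set of bonds on which $s$ and $s'$ differ. Besides the wall, $\Gamma$ contains thermal droplets, which we remove as follows. Among the elements of $\gamma\mathcal G_0$ whose negative entries lie in $\Gamma$, choose one with the fewest negative entries, breaking ties by a fixed rule depending only on $\gamma$. Its set $W$ of negative entries is the *wall*. Define
$$
\xi_e=s_e\mathbf 1_{e\in W},\qquad \mu=\mathbb E[\xi\mid J,i,j],\qquad Q_*=\operatorname{Cov}(\xi\mid J,i,j).
$$
With $|\cdot|$ the Euclidean norm, $|\xi|^2$ is the number of bonds in $W$. In particular $|\xi|^2\ge n_0$.

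**Lemma 1.** $m_i-m_j=2\mu$ and $Q_i+Q_j\succeq4Q_*$.

*Proof.* Write $s-s'=2\xi+2\xi^0$, where $\xi^0_e=s_e\mathbf 1_{e\in\Gamma\setminus W}$. The vector $\eta$ that equals $-1$ exactly on $\Gamma\setminus W$ belongs to $\mathcal G_0$. The involution $(s,s')\mapsto(\eta s,\eta s')$ preserves $i$, $j$, $\gamma$, $\xi$ and $s+s'$. It therefore preserves the weight of the pair, and it reverses $\xi^0$. Given $(J,i,j)$, the vector $\xi^0$ is thus centered and uncorrelated with $\xi$. Taking the mean and covariance of $s-s'$ proves both claims. ∎

**Lemma 2.** Given $(s,s')$, the couplings have a density $e^{-V}$ with $\nabla^2V=I+2\beta^2Q$. This density is invariant under $J\mapsto\gamma J$, and both $J\cdot\xi$ and $h_{ij}$ are odd under this reflection.

*Proof.* By Bayes' rule,
$$
V=\tfrac12|J|^2-\beta J\cdot(s+s')+2\log Z+\text{const},
$$
which gives the Hessian. Multiplication by $\gamma$ permutes $\mathcal G$ and exchanges $s$ with $s'$ and $i$ with $j$. Hence $V$ is invariant and $h_{ij}$ is odd. Finally, $J\cdot\xi$ is odd because $W\subset\Gamma$. ∎

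### D. Log-concavity tools

We use three classical results.

* **Prékopa's theorem [16].** Marginals of log-concave functions are log-concave.
* **The Brascamp–Lieb inequality [17].** For a smooth density $e^{-V}$ with $\nabla^2V\succ0$ and a smooth Lipschitz function $u$,
$$
\operatorname{Var}u\le\mathbb E\big[\nabla u\cdot(\nabla^2V)^{-1}\nabla u\big]. \tag{3}
$$
* **The $L^1$ Poincaré inequality.** If moreover $\nabla^2V\succeq I$, then
$$
\mathbb E|u-\mathbb Eu|\le\sqrt{\pi/2}\;\mathbb E|\nabla u| . \tag{4}
$$
This is Pisier's Gaussian inequality, transported by Caffarelli's contraction theorem [18].

## III. Results

### A. Scaling properties of bond chaos

We first relate the probability of being near a crossing to the stiffness.

**Lemma 3.** For every $\beta>0$ and $0<z\le1$,
$$
\frac1{2\Lambda}\le\Pi\le\frac1\Lambda,\qquad \mathbb P(\varepsilon\ge z)\le2\Pi\log(1+1/z),\qquad \mathbb E_\times|h_{ij}|\le10M . \tag{5}
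$$

*Proof.* We use the Gumbel representation of a Gibbs measure [19]. Let $X_t=\beta J\cdot t+G_t$ for $t\in\mathcal G$, with independent Gumbel variables $G_t$. The pair $(J,G)$ has a log-concave density. For each $\gamma\in\mathcal G$, its law is preserved by $(J,G_t)\mapsto(\gamma J,G_{\gamma t})$, which sends $X_t$ to $X_{\gamma t}$.

Given $J$, the maxima of $X$ over the cosets are independent Gumbel variables shifted by $\log Z_i$. Let $D$ be the gap between the two largest of these maxima. For $a\ge0$,
$$
\mathbb P(D>a\mid J)=\sum_i\frac{p_i}{1+(e^a-1)(1-p_i)} . \tag{6}
$$
Hence $g(a)=\mathbb P(D>a)$ satisfies $g(0)=1$, $g'(0)=-\Pi$ and $\int_0^\infty g=\Lambda$.

*The function $g$ is log-concave.* By symmetry, $g(a)$ is $|\mathcal G|$ times the probability of the following event: the identity element $1$ maximizes $X$ on $\mathcal G_0$, and $X_1>X_t+a$ for all $t\notin\mathcal G_0$. These conditions define a convex set of triples $(J,G,a)$, so Prékopa's theorem applies.

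*The function $g$ is convex.* Take $s,s'$ in different cosets. Consider the set of $(J,G)$ on which each of them maximizes $X$ in its own coset, and both exceed all values of $X$ in the remaining cosets. These sets are convex. As the unordered pair $\{s,s'\}$ varies, they partition the space up to a null set, and on each of them $D=|X_s-X_{s'}|$. The symmetry with $\gamma=ss'$ preserves the set and reverses $X_s-X_{s'}$. The density of $X_s-X_{s'}$ on this set is therefore even and log-concave, hence nonincreasing on $[0,\infty)$. Summing over pairs shows that $D$ has a nonincreasing density.

It follows that $1-\Pi a\le g(a)\le e^{-\Pi a}$, and integration gives the first claim.

For the second claim take $a=\log(1+1/z)$. When $\varepsilon\ge z$, the right side of (6) is at most $1/2$. Thus $\frac12\mathbb P(\varepsilon\ge z)\le1-g(a)\le\Pi a$.

For the third, note that $|h_{ij}|\le-\log p_i-\log p_j$, and that $p_i(1-p_i)\log(1/p_i)\le\sqrt\varepsilon$ for every $i$. Therefore
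$$
\Pi\,\mathbb E_\times|h_{ij}|\le2M\,\mathbb E\sqrt\varepsilon\le2M\Pi\int_0^1\frac{\log(1+1/z)}{\sqrt z}\,dz=2M\Pi(\pi+2\log2).\qquad∎
$$

The lemma and its proof also give, for $a\ge0$,
$$
\mathbb P(\lambda\le a)\le\frac{2\log(2+e^a)}{\Lambda},\qquad \mathbb P(\lambda\ge a)\le2g(a)\le2e^{-a/(2\Lambda)} . \tag{7}
$$
When $\Lambda$ is large, every fixed quantile of $\lambda$ is thus of order $\Lambda$. This includes the quantile from which Ref. [7] extracts $\theta$.

For $M=2$, $\lambda$ is $\beta$ times the absolute domain-wall free energy. If $\theta>0$, Eq. (7) therefore rules out the size-independent weight at free energies of order one that was predicted in Ref. [20].

**Theorem 1 (scaling relations).** At every size and temperature,
$$
R_B=\sqrt{2/\pi}\;\beta\,\Pi\;\mathbb E_\times|\mu|,\qquad R_T=\tfrac12\,\beta\,\Pi\;\mathbb E_\times|\Delta E|, \tag{8}
$$
where $\Pi$ lies between $1/(2\Lambda)$ and $1/\Lambda$.

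*Proof.* Equation (1) reads $R=\frac12\Pi\,\mathbb E_\times|\dot h_{ij}|$. On the bond path, the velocity $\dot J$ is a standard Gaussian vector independent of the current couplings. By Lemma 1, $\dot h_{ij}=2\beta\dot J\cdot\mu$, and averaging over $\dot J$ gives the first formula. On the temperature path, $\dot h_{ij}=-\beta\Delta E$. The bounds on $\Pi$ are in Lemma 3. ∎

Suppose that at fixed temperature
$$
\Lambda\sim L^\theta,\qquad \mathbb E_\times|\xi|\sim L^{d_s/2},\qquad \mathbb E_\times|\mu|\sim L^{d_f/2},\qquad R_{B,T}\sim L^{\zeta_{B,T}} .
$$
Here $d_s$ is the geometric dimension of the wall, and $d_f\le d_s$ is the dimension of its frozen part. Theorem 1 gives
$$
\zeta_B=d_f/2-\theta .
$$

One can also bound the number $N_C$ of dominant crossings with the sharp threshold used in Ref. [7]. The following is a direct application of Chatterjee's spectral argument [9].

**Proposition 1.** On the torus, for any $\beta>0$, any bond path of length $\Phi\le\pi/2$ and any integer $k\ge1$,
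$$
\mathbb P(N_C<k)\le\frac{4k}{\Phi}\sqrt{\frac{2\pi}L}.
$$

*Proof.* Let $f(J)=\pm1$ record whether the dominant boundary condition is periodic in direction 1. It is defined almost surely. Reversing the couplings in any one of the $L$ layers of direction-1 bonds reverses $f$. Every Hermite component of $f$ therefore has odd degree in each layer, and total degree at least $L$.

The correlation of $f$ at angular distance $t\le\pi/2$ is then at most $\cos^Lt\le e^{-Lt^2/2}$. The average of $f$ over an interval of length $a$ has second moment at most $a^{-1}\sqrt{2\pi/L}$. This bounds the probability that the interval contains no crossing.

Divide the path into $2k$ equal intervals. If $N_C<k$, more than $k$ of them contain no crossing, and Markov's inequality gives the result. ∎

In large systems, dominant crossings thus occur in almost all samples, and typically number at least of order $\sqrt L$.

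### B. Comparison of temperature and bond chaos

The next theorem replaces the independence assumption of droplet theory.

**Theorem 2.** At every size and temperature,
$$
\mathbb E_\times|\Delta E|\le2\sqrt{2/\pi}\;\mathbb E_\times|\xi|,\qquad \mathbb E_\times|\Delta S|\le\sqrt{2\pi}\,\beta\,\mathbb E_\times|\xi-\mu| . \tag{9}
$$
Consequently,
$$
\kappa\ge\frac{\mathbb E_\times|\mu|}{\mathbb E_\times|\xi|}\qquad\text{and}\qquad \kappa\ge\frac2\pi\,\frac{\mathbb E_\times|\mu|}{\mathbb E_\times|\xi-\mu|+4MT} . \tag{10}
$$

*Proof.* Condition on $(s,s')$, so that $\xi$ is a fixed vector. By Lemma 2 and Prékopa's theorem, $y=J\cdot\xi/|\xi|$ has density $e^{-y^2/2}F(y)$ with $F$ even and log-concave. Since $F$ is nonincreasing in $|y|$, the conditional mean of $|y|$ is at most the Gaussian value $\sqrt{2/\pi}$. By Lemma 1, $\Delta E=-2\,\mathbb E[J\cdot\xi\mid J,i,j]$. Jensen's inequality gives the first bound in (9).

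For the second bound, consider
$$
u=2\beta J\cdot\xi-h_{ij}.
$$
Given $(s,s')$, this function of $J$ is odd under the reflection of Lemma 2, so its conditional mean is zero. Lemma 1 gives
$$
\nabla_Ju=2\beta(\xi-\mu),\qquad \mathbb E[u\mid J,i,j]=-\Delta S . \tag{11}
$$
Subtracting the free energy has removed the frozen part from the gradient. Apply (4) given $(s,s')$, average, and use Jensen's inequality:
$$
\mathbb E_\times|\Delta S|\le\mathbb E_\times|u|\le\sqrt{2\pi}\,\beta\,\mathbb E_\times|\xi-\mu| .
$$

The first bound in (10) follows from (8) and (9). Since $\beta\Delta E=\Delta S-h_{ij}$, Eqs. (5) and (8) give
$$
R_T\le\Pi\Big(5M+\tfrac12\mathbb E_\times|\Delta S|\Big). \tag{12}
$$
Inserting (9) and using $5\sqrt{2/\pi}<4$ proves the second bound in (10). ∎

Theorems 1 and 2 imply, with no assumption about the phase,
$$
R_T\le\sqrt{2/\pi}\;\frac{\beta\,\mathbb E_\times|\xi|}{\Lambda},\qquad\text{so}\qquad \zeta_T\le d_s/2-\theta .
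$$
By (2), the weights cannot change with temperature faster than this droplet estimate allows. The choice $\mathcal G_0=\{S_xS_y=1\}$ gives the same statement for spin correlations.

Call the wall *frozen* if $\mathbb E_\times|\mu|/\mathbb E_\times|\xi|$ stays bounded below as $L\to\infty$. Droplet theory assumes this when it assigns the response $L^{d_s/2}$ to a bond perturbation. For a frozen wall,
$$
\zeta_T\le\zeta_B=d_s/2-\theta .
$$
The second bound in (10) shows further that $\kappa$ is large whenever the frozen part of the wall dominates its fluctuations.

Some such condition is necessary on general graphs. Join two spins $S_x,S_y$ by $\lfloor\beta^{-2n}\rfloor$ disjoint paths of $n$ bonds and $\lfloor\beta^{-4n}\rfloor$ disjoint paths of $2n$ bonds, and take $\mathcal G_0=\{S_xS_y=1\}$. Then
$$
h=2\sum_{\rm paths}\operatorname{artanh}\prod_e\tanh\beta J_e .
$$
As $\beta\to0$, the central limit theorem and the law of large numbers give
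$$
\big(h,\ \beta\partial_\beta h,\ |\nabla_Jh|^2\big)\to\big(2(X+Y),\ 2n(X+2Y),\ 12n\big),
$$
with $X,Y$ independent standard Gaussians. The second moments of $\beta\partial_\beta h$ and $|\nabla_Jh|$ stay bounded, so the rates converge. The limit of $\kappa$ is a constant times $n^{-1/2}$, and temperature chaos is the stronger one for large $n$.

### C. Low temperatures

We now bound the fluctuations of the wall and obtain the temperature dependence of $\kappa$.

**Theorem 3.** There is a constant $A$ such that, for $2\le\beta\le N$,
$$
\mathbb E_\times|\xi-\mu|^2\le A\,TN,\qquad \mathbb E_\times(\Delta S)^2\le A\,TN\log^2\beta . \tag{13}
$$
If in addition $\mathbb E_\times|\xi|\ge2\sqrt{ATN}$, then
$$
c\,\frac{\beta\,\mathbb E_\times|\xi|}{\Lambda}\le R_B\le\frac{\beta\,\mathbb E_\times|\xi|}{\Lambda},\qquad \kappa\ge c\,\frac{\beta^{3/2}}{\log\beta}\,\frac{\mathbb E_\times|\xi|}{\sqrt N} . \tag{14}
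$$

The proof needs one estimate, which counts thermally active bonds near a crossing. For $i\ne j$ put $w=\min(p_i,p_j)$ and $v_e=(Q_*)_{ee}$. Let $Y_e=\max_{i\ne j}wv_e$, a function of $J$ with values in $[0,1]$.

**Lemma 4.** For $2\le\beta\le N$ and $0<z\le1$,
$$
\sum_e\mathbb P(Y_e\ge z)\le C\,\Pi\,TN\log^2(2/z).
$$

*Proof.* Fix $e$. We may assume that $s_e$ is not constant on $\mathcal G$, since otherwise $Y_e=0$. Let $q_{k\pm}$ be the thermal probability of boundary condition $k$ together with $s_e=\pm1$, and let $q_\pm=\sum_kq_{k\pm}$. Then
$$
p_k(Q_k)_{ee}=\frac{4q_{k+}q_{k-}}{p_k}\le4\min_\pm q_{k\pm}.
$$
Lemma 1 therefore gives $wv_e\le\min_\pm q_{i\pm}+\min_\pm q_{j\pm}$.

Suppose $wv_e\ge z$. One of the two boundary conditions, say $i$, has $q_{i+},q_{i-}\ge z/2$. Also $p_j\ge w\ge z$, so $q_{j\sigma}\ge z/2$ for some sign $\sigma$. Two things follow.

1. The variable $r=\log(q_+/q_-)$ satisfies $|r|\le b$, where $b=\log(2/z)$.
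2. The event $B_\sigma$ occurs, on which two different boundary conditions each have conditional probability at least $z/2$ given $s_e=\sigma$.

Both $B_\sigma$ and $r-2\beta J_e$ depend only on the couplings other than $J_e$. Put $\psi=\min\{(r+b)_+,2b\}$. Gaussian integration by parts in $J_e$ gives
$$
2\beta\,\mathbb P(|r|\le b,\,B_+)=\mathbb E[J_e\psi;B_+]\le2b\,\mathbb E\big[|J_e|;\,r>-b,\,B_+\big].
$$
On the last event $q_+\ge z/3$. Two boundary conditions then have weight at least $z^2/6$, so $\varepsilon\ge z^2/6$. The case $\sigma=-$ is symmetric. Summing over bonds,
$$
\sum_e\mathbb P(Y_e\ge z)\le2Tb\;\mathbb E\big[\|J\|_1;\,\varepsilon\ge z^2/6\big]. \tag{15}
$$

The norm $\|J\|_1$ has mean at most $N$ and Lipschitz constant $\sqrt N$. With $t=N+\sqrt{2N\log(1/\Pi)}$, Gaussian concentration gives
$$
\mathbb E(\|J\|_1-t)_+\le\Pi\sqrt{\pi N/2}.
$$
Every $p_k$ is at least $M^{-1}e^{-2\beta\|J\|_1}$, so $1/\Pi\le2\Lambda\le2M(\log M+2\beta N)$. Since $\beta\le N$, this yields $t\le CN$. By (5), the expectation in (15) is at most
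$$
2t\,\Pi\log(1+6/z^2)+\Pi\sqrt{\pi N/2}\le C\,\Pi Nb .\qquad∎
$$

*Proof of Theorem 3.* We have $p_ip_j=w\max(p_i,p_j)$ and $\sum_{i\ne j}\max(p_i,p_j)\le2M$. Therefore
$$
\Pi\,\mathbb E_\times|\xi-\mu|^2=\mathbb E\sum_{i\ne j}p_ip_j\sum_ev_e\le2M\int_0^1\sum_e\mathbb P(Y_e\ge z)\,dz\le C\,\Pi\,TN .
$$

For the entropy, apply (3) to $u$ given $(s,s')$. By (11) and Lemma 2,
$$
\mathbb E_\times(\Delta S)^2\le\mathbb E_\times u^2\le4\beta^2\,\mathbb E_\times\operatorname{Tr}\big[Q_*(I+2\beta^2Q)^{-1}\big].
$$
The law of total covariance and Lemma 1 give $Q\succeq p_iQ_i+p_jQ_j\succeq4wQ_*$. The trace is thus at most $\operatorname{Tr}F(Q_*)$, where $F(x)=x/(1+8\beta^2wx)$. Since $F$ is concave, Jensen's inequality applied to each diagonal entry gives $\operatorname{Tr}F(Q_*)\le\sum_eF(v_e)$. Hence
$$
\begin{aligned}
\Pi\,\mathbb E_\times(\Delta S)^2&\le\mathbb E\sum_{i\ne j}\max(p_i,p_j)\sum_e\frac{4\beta^2wv_e}{1+8\beta^2wv_e}\\
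&\le8M\sum_e\mathbb E\min(\beta^2Y_e,1)\\
&=8M\beta^2\int_0^{T^2}\sum_e\mathbb P(Y_e\ge z)\,dz\;\le\;C\,\Pi\,TN\log^2\beta .
\end{aligned}
$$
This proves (13).

Under the additional hypothesis, the triangle inequality and (13) give
$$
\tfrac12\mathbb E_\times|\xi|\le\mathbb E_\times|\mu|\le\mathbb E_\times|\xi|,
$$
so Theorem 1 gives the bounds on $R_B$. Since $TN\ge1$, Eqs. (12) and (13) give $R_T\le C\Pi\sqrt{TN}\log\beta$. Dividing the formula for $R_B$ in (8) by this bound completes the proof. ∎

The additional hypothesis involves only the size of the wall. It holds in the following cases, always with $2\le\beta\le N$.

1. **The torus at $T\le c/L$, with no further assumption.** Here $|\xi|^2\ge L^{d-1}$, so the scaling relation in (14) holds and
$$
\kappa\ge\frac{c'\beta^{3/2}}{\sqrt L\,\log\beta}\ge\frac{c''L}{\log L}.
$$

2. **Space-filling walls at fixed temperature.** If $\mathbb E_\times|\xi|\ge\sqrt{\delta N}$ and $T\le\delta/(4A)$, then, uniformly in the size,
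$$
\kappa\ge c\sqrt\delta\,\frac{\beta^{3/2}}{\log\beta}.
$$

3. **Twists with $n_0\ge\delta N$, on any graph.** The bound of case 2 then holds at every $T\le\delta/(4A)$, with no further assumption.

Up to the logarithm, the temperature dependence in (13) is the law $\Delta S\propto\sqrt T$ that Aspelmeier, Bray and Moore obtained from numerics and a two-level argument [21].

## IV. Conclusions

Bond chaos and temperature chaos respond to different parts of one domain wall. The bond rate is fixed by the frozen part and the stiffness. The wall entropy is bounded by the fluctuating part. This makes precise the proposal of Ref. [7] that the first effect is driven by energy and the second by entropy.

The relations $\zeta_B=d_f/2-\theta$ and $\zeta_T\le d_s/2-\theta$ hold at every temperature at which the exponents exist. The low-temperature bounds on $\kappa$ follow from the size of the wall alone.

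Two statements remain unproved here. The first is a matching lower bound on $R_T$, which would give $\zeta_T=\zeta_B$. The second is that a fractal wall is frozen at fixed positive temperature. The latter can be tested in population annealing, since $\xi$ and $\mu$ are obtained from pairs of replicas at a single temperature.
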